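# Uniform interpolation for strong Löb logic by recursion on types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visser and Litak proved uniform interpolation, with bounds on nesting depth, for two intuitionistic strong Löb logics with the Lewis arrow. We give a short proof that treats both logics together. The interpolants are defined by a two-line recursion on sets of subformulas and verified by an induction on inclusion. No bounded bisimulations or sequent calculi are used. The depth bounds we obtain are slightly better than the original ones.

## 1. Introduction

### The theorem

Formulas are built from variables, $\top$ and $\bot$ using $\wedge,\vee,\to$ and the Lewis arrow, written here $\rightsquigarrow$. Put $\Box\alpha:=\top\rightsquigarrow\alpha$. The logic $\mathsf{iSL_a}$ extends intuitionistic propositional logic $\mathsf{IPC}$ by the following rule and schemes.

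- **(N)** From $\vdash\alpha\to\beta$ infer $\vdash\alpha\rightsquigarrow\beta$.
- **(Tr)** $((\alpha\rightsquigarrow\beta)\wedge(\beta\rightsquigarrow\gamma))\to(\alpha\rightsquigarrow\gamma)$.
- **(K)** $((\alpha\rightsquigarrow\beta)\wedge(\alpha\rightsquigarrow\gamma))\to(\alpha\rightsquigarrow(\beta\wedge\gamma))$.
- **(Di)** $((\alpha\rightsquigarrow\gamma)\wedge(\beta\rightsquigarrow\gamma))\to((\alpha\vee\beta)\rightsquigarrow\gamma)$.
- **(sL)** $(\Box\alpha\to\alpha)\to\alpha$.

The logic $\mathsf{iSL_a^+}$ has one further scheme.

- **(Box)** $((\gamma\wedge\alpha)\rightsquigarrow\beta)\to(\gamma\rightsquigarrow(\alpha\to\beta))$.

Throughout, $L$ is either of these two logics and $\vdash$ is provability in $L$. The *depth* $c(\alpha)$ is the maximal nesting of the arrows $\to$ and $\rightsquigarrow$ in $\alpha$.

**Theorem.** *Let $\varphi$ be a formula and $Q$ a finite set of variables. Let $P$ be the set of variables of $\varphi$ outside $Q$. Let $\nu$ be the number of subformulas of $\varphi$ that are variables, implications or Lewis implications, and let $\lambda$ be the number that are Lewis implications. There are formulas $\exists Q\,\varphi$ and $\forall Q\,\varphi$ with variables in $P$ such that, for every $Q$-free formula $\psi$,*

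$$\vdash\varphi\to\psi\iff{}\vdash(\exists Q\,\varphi)\to\psi,\qquad\qquad \vdash\psi\to\varphi\iff{}\vdash\psi\to\forall Q\,\varphi .$$

*Moreover,*

$$c(\exists Q\,\varphi)\le\min(2\nu,\ \nu+\lambda+1),\qquad c(\forall Q\,\varphi)\le\min(2\nu+1,\ \nu+\lambda+2).$$

### Previous proofs

Pitts [7] proved uniform interpolation for $\mathsf{IPC}$ using a terminating sequent calculus. Ghilardi and Zawadowski [4] and Visser [9] gave semantic proofs based on bounded bisimulations. Van Gool and Reggio [5] gave a short topological version of the semantic proof.

The theorem above, with bounds $2\nu+2$ and $2\nu+1$, is due to Visser and Litak [10, Theorem 5.1]. Theirs is the only proof for $\mathsf{iSL_a}$ that I know of. Beyond Kripke completeness, it uses:

- the correspondence between bounded bisimulations and formulas of bounded depth;
- a disjunction property for finite prime sets;
- an amalgamation lemma, whose proof maintains "witnessing triples" of worlds in two models at two levels of bisimilarity.

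Férée, van der Giessen, van Gool and Shillito [3] gave a mechanised proof in the style of Pitts for the $\Box$-logic $\mathsf{iSL}$, which is definitionally equivalent to $\mathsf{iSL_a^+}$. It rests on the terminating calculus and cut-elimination theorem of [8], and does not treat $\mathsf{iSL_a}$.

### What is new

The contribution is the recursion (2)–(3) below and its verification in Lemma 4. These replace all three ingredients listed above. We work with one arbitrary model, treat the two arrows together, and obtain both interpolants from the same lemma. The correctness argument involves no numerical bookkeeping, and the depth is read off the formulas afterwards.

The paper is self-contained. Kripke completeness is proved in Section 5, and the only outside result used is the prime filter theorem for distributive lattices. As a by-product, Section 6 gives singly exponential size bounds for $\mathsf{iSL_a^+}$, $\mathsf{iSL}$ and $\mathsf{IPC}$.

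Several ideas are borrowed. Defining two families of formulas by simultaneous recursion goes back to Pitts [7]. Models made of world–type pairs, and a possibly reflexive modal relation on types, appear in [9, 10]. The matchings of Section 3 are in the spirit of the automata and type-elimination approaches to interpolation [1, 2].

## 2. Models and types

A *model* is a finite poset $(W,\le)$ with a monotone valuation and an irreflexive relation $\sqsubset$ such that:

- **(F1)** $w\sqsubset v$ implies $w\le v$;
- **(F2)** $u\le w\sqsubset v$ implies $u\sqsubset v$;
- **(F3)** (required only for $L=\mathsf{iSL_a^+}$) $u\sqsubset w\le v$ implies $u\sqsubset v$.

By (F1) and (F2), $\sqsubset$ is transitive. The symbol $\rhd$ ranges over the two arrows. We write $R_\to$ for $\le$ and $R_\rightsquigarrow$ for $\sqsubset$. Forcing is defined as usual, with

$$w\Vdash\alpha\rhd\beta\quad\text{iff}\quad\text{every $v$ with $wR_\rhd v$ that forces $\alpha$ also forces $\beta$.}$$

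Forcing persists along $\le$.

**Proposition 1.** *A formula is provable in $L$ iff it is forced at every world of every model.*

This is known [10, Section 4]. We prove it in Section 5, using only the present section.

Fix $\varphi$. Let $X$ be its set of subformulas, and put

$$Y=X\cup\{\alpha\to\beta:\ (\alpha\rightsquigarrow\beta)\in X\}.$$

The set $Y$ is closed under subformulas. A *type* is a set $s\subseteq Y$ that satisfies each of the following conditions whenever the formulas involved lie in $Y$.

- **(T1)** $\top\in s$ and $\bot\notin s$. A conjunction is in $s$ iff both conjuncts are. A disjunction is in $s$ iff some disjunct is.
- **(T2)** If $\alpha\in s$, then $(\alpha\to\beta)\in s$ iff $\beta\in s$.
- **(T3)** If $(\alpha\to\beta)\in s$, then $(\alpha\rightsquigarrow\beta)\in s$.

On types, let $\le$ be inclusion. Put $s\sqsubset t$ if $s\subseteq t$ and, for every $(\alpha\rightsquigarrow\beta)\in s$,

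- $\alpha\in t$ implies $\beta\in t$, when $L=\mathsf{iSL_a}$;
- $(\alpha\to\beta)\in t$, when $L=\mathsf{iSL_a^+}$.

These relations satisfy (F1), (F2) and, when required, (F3). However, $s\sqsubset s$ is possible. We use the notation $R_\rhd$ for types too, and put $R_\rhd[s]=\{t:sR_\rhd t\}$. By the definitions and (T2),

$$(\alpha\rhd\beta)\in s,\quad sR_\rhd t,\quad\alpha\in t\qquad\Longrightarrow\qquad\beta\in t.\tag{1}$$

A *demand* of $s$ is a formula $\alpha\rhd\beta$ in $X\setminus s$, other than an implication $\alpha\to\beta$ with $\alpha\in s$. A *witness* for this demand is a type $t\in R_\rhd[s]$ with $\alpha\in t$ and $\beta\notin t$. If $\rhd$ is $\rightsquigarrow$, we also require $(\alpha\rightsquigarrow\beta)\in t$.

In both cases **a witness properly contains $s$**: it gains $\alpha$ if the arrow is $\to$, and gains $\alpha\rightsquigarrow\beta$ otherwise.

**Lemma 2 (truth lemma).** *Suppose each world $x$ of a model is labelled by a type $\ell(x)$ so that:*

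- *$x\Vdash p$ iff $p\in\ell(x)$, for each variable $p$ of $\varphi$;*
- *$xR_\rhd y$ implies $\ell(x)R_\rhd\ell(y)$;*
- *every demand $\alpha\rhd\beta$ of $\ell(x)$ has a witness $\ell(y)$ with $xR_\rhd y$.*

*Then $x\Vdash\gamma$ iff $\gamma\in\ell(x)$, for all $\gamma\in X$.*

*Proof.* Use induction on $\gamma$. By (T1), only $\gamma=\alpha\rhd\beta$ needs attention. If $\gamma\in\ell(x)$, then $x\Vdash\gamma$ by (1). If $\gamma$ is a demand of $\ell(x)$, its witness shows that $x\nVdash\gamma$. In the remaining case, $\gamma=\alpha\to\beta$ is not in $\ell(x)$ and $\alpha\in\ell(x)$. Then $\beta\notin\ell(x)$ by (T2), so $x$ itself forces $\alpha$ but not $\beta$. ∎

## 3. The interpolants

### Matchings

A *matching* on a model is a relation $Z$ between worlds and types such that, whenever $wZs$:

- **(M1)** $w\Vdash p$ iff $p\in s$, for all $p\in P$;
- **(M2)** every demand $\alpha\rhd\beta$ of $s$ has a witness $t$ such that $wR_\rhd v$ and $vZt$ for some $v$;
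- **(M3)** for either arrow, if $wR_\rhd v$, then $vZt$ for some $t\in R_\rhd[s]$.

**Lemma 3.**

(a) *The map $w\mapsto\operatorname{tp}(w)=\{\gamma\in Y:w\Vdash\gamma\}$ is a matching.*

(b) *Any matching $Z$ can be made into a model in which each world $(w,s)\in Z$ forces the same $Q$-free formulas as $w$, and forces $\varphi$ iff $\varphi\in s$.*

*Proof.* (a) By the forcing clauses and the frame conditions, $\operatorname{tp}(w)$ is a type, and $wR_\rhd v$ implies $\operatorname{tp}(w)R_\rhd\operatorname{tp}(v)$. This gives (M3), and (M1) is trivial.

For (M2), choose $v$ maximal in $\le$ such that $wR_\rhd v$, $v\Vdash\alpha$ and $v\nVdash\beta$. If $\rhd$ is $\rightsquigarrow$, then $v\Vdash\alpha\rightsquigarrow\beta$, because $v\sqsubset u$ implies both $w\sqsubset u$ and $v<u$. So $\operatorname{tp}(v)$ is a witness.

(b) Define $\le$ and $\sqsubset$ on $Z$ coordinatewise. Let a variable in $Q$ hold at $(w,s)$ iff it belongs to $s$. Let any other variable hold at $(w,s)$ iff it holds at $w$. This is a model, since the required conditions (F1)–(F3) hold in both coordinates and $\sqsubset$ is irreflexive in the first.

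By (M1) and (M2), Lemma 2 applies to the labelling $\ell(w,s)=s$. Hence $(w,s)\Vdash\varphi$ iff $\varphi\in s$. By (M3), the first coordinates of the $R_\rhd$-successors of $(w,s)$ are exactly the $R_\rhd$-successors of $w$. So, by induction on formulas, $(w,s)$ and $w$ force the same $Q$-free formulas. ∎

### Defining the largest matching

For each type $s$ we define two formulas with variables in $P$. Empty conjunctions are $\top$ and empty disjunctions are $\bot$.

$$A_s\ =\ \bigvee(P\setminus s)\ \ \vee\bigvee_{\substack{\alpha\rhd\beta\\ \text{demand of }s}}\ \ \bigwedge_{\substack{t\text{ witness}\\ \text{for it}}}(E_t\rhd A_t)\tag{2}$$

$$E_s\ =\ \bigwedge(P\cap s)\ \ \wedge\bigwedge_{\rhd\in\{\to,\rightsquigarrow\}}\ \ \bigwedge_{U\subseteq R_\rhd[s]\setminus\{s\}}\Big(\Big(\bigwedge_{t\in R_\rhd[s]\setminus U}A_t\Big)\rhd\Big(\bigvee_{t\in U}E_t\Big)\Big)\tag{3}$$

The recursion is well founded. The formula $A_s$ refers only to types properly containing $s$, and $E_s$ refers only to such types and to $A_s$.

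Say that $w$ **fits** $s$ if $w\Vdash E_s$ and $w\nVdash A_s$. Thus

$$w\nVdash E_t\rhd A_t\quad\text{iff}\quad\text{some $R_\rhd$-successor of $w$ fits $t$.}\tag{4}$$

The failure of $A_s$ is designed to express (M2). The arrows in $E_s$ express (M3), with "fits some $t\in R_\rhd[s]$" written in conjunctive normal form. The clauses that would mention $E_s$ itself are omitted, because persistence makes them redundant. This omission removes the circularity from the definition of a matching.

**Lemma 4.** *On every model, fitting is the largest matching. Moreover, if $w\Vdash E_s$, then $w$ fits some $t\supseteq s$.*

*Proof.* **Fitting is a matching.** Conditions (M1) and (M2) are immediate from (2), (3) and (4). For (M3), assume only that $w\Vdash E_s$, and let $wR_\rhd v$. Put

$$U=\{t\in R_\rhd[s]:v\nVdash E_t\}.$$

By persistence $s\notin U$, so $U$ indexes a conjunct of $E_s$. The consequent of this conjunct fails at $v$, hence so does its antecedent. Thus $v\nVdash A_t$ for some $t\in R_\rhd[s]\setminus U$, and $v$ fits this $t$. Taking $\rhd$ to be $\to$ and $v=w$ gives the last assertion of the lemma.

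**Every matching $Z$ is contained in fitting.** We show that $wZs$ implies that $w$ fits $s$, assuming this for all types properly containing $s$.

First, no $w$ with $wZs$ forces $A_s$. This follows from (M1), (M2), (4) and the induction hypothesis, since witnesses properly contain $s$.

Second, let $wZs$. We show that $w\Vdash E_s$. By (M1), $w$ forces $\bigwedge(P\cap s)$. Consider the conjunct indexed by $\rhd$ and $U$, and let $wR_\rhd v$. By (M3), $vZt$ for some $t\in R_\rhd[s]$.

- If $t\in U$, then $t\supsetneq s$. So $v\Vdash E_t$ by the induction hypothesis, and the consequent holds at $v$.
- If $t\notin U$, then $v\nVdash A_t$, by the induction hypothesis if $t\ne s$ and by the first step if $t=s$. So the antecedent fails at $v$.

Hence $w$ forces the conjunct. ∎

### Proof of the interpolation equivalences

Define

$$\exists Q\,\varphi=\bigvee_{s:\ \varphi\in s}E_s,\qquad\qquad\forall Q\,\varphi=\bigwedge_{s:\ \varphi\notin s}(E_s\to A_s).$$

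By Lemma 4 and (4):

- $w\Vdash\exists Q\,\varphi$ iff $w$ fits some type containing $\varphi$;
- $w\Vdash\forall Q\,\varphi$ iff every type fitted by a world $v\ge w$ contains $\varphi$.

By Proposition 1 we may argue semantically. Every world $w$ fits $\operatorname{tp}(w)$, by Lemmas 3(a) and 4. Hence $\vdash\varphi\to\exists Q\,\varphi$ and $\vdash(\forall Q\,\varphi)\to\varphi$. This gives both right-to-left implications of the theorem.

For the converses, let $\psi$ be $Q$-free. Take any model, and apply Lemma 3(b) to its fitting relation.

Suppose $\vdash\varphi\to\psi$ and $w\Vdash\exists Q\,\varphi$. Then $w$ fits some $s$ containing $\varphi$. The world $(w,s)$ forces $\varphi$, hence $\psi$. So $w\Vdash\psi$.

Suppose $\vdash\psi\to\varphi$ and $w\Vdash\psi$. If $v\ge w$ fits $s$, then $(v,s)$ forces $\psi$, hence $\varphi$, and therefore $\varphi\in s$. So $w\Vdash\forall Q\,\varphi$. ∎

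## 4. The depth bounds

Call $\alpha\to\beta$ *open* in $s$ if neither it nor $\alpha$ belongs to $s$. Give each of the $\nu$ subformulas counted in the theorem a *weight* in $s$:

- a variable weighs $1$ if it is not in $s$;
- $\alpha\to\beta$ weighs $1$ if it is open in $s$;
- $\alpha\rightsquigarrow\beta$ weighs $2$ if it is not in $s$, and weighs $1$ if it is in $s$ and $\alpha\to\beta$ is open in $s$.

In all other cases the weight is $0$. No weight increases when $s$ grows. The total weight $h(s)$ is at most $\nu+\lambda$.

**Lemma 5.** *If $s\subsetneq t$, then $h(t)\le h(s)-1$. If $t$ witnesses a demand of $s$, then $h(t)\le h(s)-2$.*

*Proof.* Take any $\delta\in t\setminus s$, and let $\gamma$ be a shortest subformula of $\delta$ in $t\setminus s$. By (T1), $\gamma$ is a variable, an implication or a Lewis implication. If $\gamma=\alpha\to\beta$, it is open in $s$, since $\alpha\in s$ would give $\beta\in t\setminus s$ by (T2). So if $\gamma\in X$, its weight drops from $s$ to $t$. If $\gamma\notin X$, then $\gamma=\alpha\to\beta$ for some $(\alpha\rightsquigarrow\beta)\in X$. This Lewis implication has positive weight in $s$ and, by (T3), weight $0$ in $t$. The first claim follows.

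If $t$ witnesses $\alpha\rightsquigarrow\beta$, the weight of that formula drops from $2$ to $0$. If $t$ witnesses $\alpha\to\beta$, its weight drops from $1$ to $0$. In this case the preceding argument, with $\delta=\alpha\in X$, shows that the weight of a subformula of $\alpha$ drops as well. ∎

Induction along (2) and (3) now gives

$$c(A_s)\le h(s),\qquad c(E_s)\le h(s)+1.$$

Indeed, each $E_t\rhd A_t$ in (2) has depth at most $h(t)+2\le h(s)$. Each $A_t$ and $E_t$ in (3) then has depth at most $h(s)$. Therefore

$$c(\exists Q\,\varphi)\le\nu+\lambda+1,\qquad c(\forall Q\,\varphi)\le\nu+\lambda+2.$$

If $\varphi$ contains a variable, then $\lambda\le\nu-1$, so these bounds are at most $2\nu$ and $2\nu+1$. If $\varphi$ contains no variable, use $\varphi$ itself as both interpolants. Its depth is at most $\nu$. ∎

## 5. Proof of Proposition 1

The argument follows standard lines; compare [6] and [10, Section 4].

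**Soundness.** For (sL), suppose $w\Vdash\Box\alpha\to\alpha$ and $w\nVdash\alpha$. A maximal $v\ge w$ not forcing $\alpha$ forces $\Box\alpha$, hence $\alpha$, a contradiction. The scheme (Box) follows from (F3) and persistence. The other axioms and rules are immediate.

**Two derivations.** By (N), (Tr) and (K),

$$\vdash\Box\gamma\to(\alpha\rightsquigarrow(\alpha\wedge\gamma)).\tag{5}$$

We need the following two theorems of $L$:

$$\vdash(\alpha\to\beta)\to(\alpha\rightsquigarrow\beta),\tag{6}$$

$$\vdash((\alpha\wedge\theta)\rightsquigarrow\beta)\to\theta,\qquad\text{where }\theta=\alpha\rightsquigarrow\beta.\tag{7}$$

For (6), first note that $\gamma$ implies $\Box(\gamma\wedge\Box\gamma)\to(\gamma\wedge\Box\gamma)$, by (N) and (Tr). So $\gamma$ implies $\Box\gamma$, by (sL). (This argument is credited to de Jongh in [10].) Now apply (5) with $\gamma=\alpha\to\beta$, and use (Tr) with the theorem $(\alpha\wedge\gamma)\rightsquigarrow\beta$.

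For (7), the antecedent implies $\Box\theta\to\theta$ by (5) and (Tr). Hence it implies $\theta$ by (sL).

**Prime extensions.** A *theory* is a set of formulas containing $L$ and closed under modus ponens. It is *prime* if it omits $\bot$ and contains a disjunct of each of its disjunctions.

*Claim. Let $\Gamma$ be a theory with $(\alpha\rhd\beta)\notin\Gamma$. There is a prime theory $\Delta\supseteq\Gamma$ containing $\alpha$ but not $\beta$, such that*

$$\gamma\in\Delta\ \text{ and }\ (\gamma\rhd\delta)\in\Gamma\quad\Longrightarrow\quad\delta\in\Delta.\tag{8}$$

To see this, write $\gamma\preceq\delta$ for $(\gamma\rhd\delta)\in\Gamma$. This is a preorder extending provable implication, in which $\wedge$ and $\vee$ are meet and join. For $\rightsquigarrow$, these facts follow from (N), (Tr), (K) and (Di). The quotient is therefore a bounded distributive lattice, and $\alpha\not\preceq\beta$.

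Take a prime filter containing the class of $\alpha$ but not that of $\beta$. Its preimage $\Delta$ is a prime theory satisfying (8). If $\gamma\in\Gamma$, then $\top\preceq\gamma$, using (6) when $\rhd$ is $\rightsquigarrow$. So $\Gamma\subseteq\Delta$, which proves the claim.

**The countermodel.** Suppose $\nvdash\varphi$. Take as worlds the sets $\Gamma\cap Y$ with $\Gamma$ a prime theory. They are types, with (T3) given by (6). Order them by inclusion, and use the relation $\sqsubset$ on types with all pairs $(s,s)$ removed. Let $p$ hold at $s$ iff $p\in s$. This is a model.

We check that each demand of a world $s=\Gamma\cap Y$ has a witness among the worlds.

- For a demand $\alpha\to\beta$, the claim directly gives a witness $\Delta\cap Y$.
- For a demand $\theta=\alpha\rightsquigarrow\beta$, apply the claim to $(\alpha\wedge\theta)\rightsquigarrow\beta$, which is outside $\Gamma$ by (7). The type $t=\Delta\cap Y$ contains $\alpha$ and $\theta$ but not $\beta$. For $\mathsf{iSL_a}$, (8) gives $s\sqsubset t$. For $\mathsf{iSL_a^+}$, if $(\gamma\rightsquigarrow\delta)\in s$, then $\Box(\gamma\to\delta)\in\Gamma$ by (Box), so $(\gamma\to\delta)\in t$ by (8). Again $s\sqsubset t$.

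Witnesses differ from $s$, so Lemma 2 applies with $\ell(s)=s$. Finally, the claim applied to $\Gamma=L$ and $\top\to\varphi$ gives a world omitting $\varphi$. By Lemma 2, that world does not force $\varphi$. ∎

This completes the proof of the theorem.

## 6. By-products

**Singly exponential interpolants for $\mathsf{iSL_a^+}$.** For this logic, both sets $R_\rhd[s]$ are upward closed under inclusion. It then suffices to keep only $U=R_\rhd[s]\setminus\{s\}$ in (3).

The only step that needs rechecking is the derivation of (M3) from $w\Vdash E_s$ in Lemma 4. Let $wR_\rhd v$. Then $v\Vdash E_t$ for some $t\in R_\rhd[s]$. If $s\in R_\rhd[s]$, this holds by persistence. Otherwise it holds by the retained conjunct, whose antecedent is $\top$.

Choose such a $t$ maximal. By upward closure, $v$ forces no $E_u$ with $u\supsetneq t$. Since $E_t$ has the conjunct $A_t\to\bigvee_{u\supsetneq t}E_u$, we get $v\nVdash A_t$. So $v$ fits $t$, as required.

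If $\varphi$ has $n$ subformulas, there are at most $4^n$ types. The resulting interpolants therefore have $2^{O(n)}$ distinct subformulas.

**The $\Box$-logic.** The translations $\Box\alpha\mapsto\top\rightsquigarrow\alpha$ and $(\alpha\rightsquigarrow\beta)\mapsto\Box(\alpha\to\beta)$ between $\mathsf{iSL}$ and $\mathsf{iSL_a^+}$ preserve theorems and variables. They are mutually inverse up to provable equivalence. So $\mathsf{iSL}$ has uniform interpolation with the same size bound.

**Pitts' theorem.** Delete $\rightsquigarrow$ and $\sqsubset$ throughout, and use the shortened form of (3). The recursion becomes

$$A_s=\bigvee(P\setminus s)\ \vee\bigvee_{\text{demands of }s}\ \bigwedge_{\text{witnesses }t}(E_t\to A_t),\qquad E_s=\bigwedge(P\cap s)\wedge\Big(A_s\to\bigvee_{t\supsetneq s}E_t\Big).$$

The same proof gives uniform interpolants for $\mathsf{IPC}$, of depths at most $\nu+1$ and $\nu+2$ and with $2^{O(n)}$ distinct subformulas.
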